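\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\mT}{\mathrm{T}}
\newcommand{\mP}{\mathrm{P}}
\newcommand{\mN}{\mathrm{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\IO}{\mathrm{IO}}
\newcommand{\Emb}{\overline{\mathrm{Emb}}_\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Hairy graph cohomology in all degrees - inserting a double edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

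\begin{abstract}
We determine the order of growth of hairy graph cohomology in even codimension, in every loop order and every degree. With $g\geq2$ loops, the cohomology is confined to $g$ consecutive degrees. We prove that it lives in all of them, and that in each one its dimension is of order $h^{g-1}$ as the number of hairs $h$ runs through one parity class. The idea is to build a cocycle of the lowest possible degree by inserting double edges, and to move it through all other degrees by cup products with Johnson classes.
\end{abstract}

\maketitle

\section{Introduction}

The hairy graph complexes $\HGC_{m,n}$ are spanned by connected graphs with external legs, called hairs, and their differential splits a vertex. For $n-m\geq3$ they compute the rational homotopy groups of the space $\Emb(D^m,D^n)$ of long embeddings modulo immersions \cite{AT,FTW}. For $(m,n)=(1,3)$ their top cohomology consists of the Jacobi diagrams of knot theory.

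The complex is a product of finite dimensional subcomplexes $\HGC^{g,h}_{m,n}$ with $g$ loops and $h$ hairs. We index their degrees by the \emph{codegree}
\[
c=\sum_x(\val(x)-3),
\]
where $x$ runs over the vertices and the valence counts hairs. Trivalent graphs thus have codegree $0$. Let $b^c_{g,h}$ be the dimension of the cohomology of $\HGC^{g,h}_{m,n}$ in codegree $c$. To compute these numbers is the open problem behind the series \cite{DGC1,DGC2,DGC3}. We address the following part of it.

\smallskip
{\bf Problem:} In which degrees does the $g$-loop hairy graph cohomology live, and how large is it there?
\smallskip

The cohomology is known completely for $g\leq1$ \cite{AT} and $g=2$ \cite{CCTW}. For general $g$ there are constructions near the two ends of the range of degrees. Lie algebra weight systems give classes of codegree $0$, see \cite{Das} and, recently, \cite{Iri}. For even $n$, brackets of one-loop classes give classes of codegree $g-1$; they correspond to the depth-graded Ihara bracket, cf.\ \cite{Br}. A splitting theorem of Turchin and Willwacher \cite{TW} carries these two families to codegrees $1$ and $g-2$.

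Two tools reach further. Euler characteristics \cite{Tur,AT} show that there is much cohomology, but not in which degree it lies. The same is true for graphs without hairs \cite{Bor}. The extra differentials of \cite{DGC2,DGC3} give every class a partner through the waterfall mechanism, but the degree of the partner depends on an unknown page of a spectral sequence.

We answer the problem, up to constant factors and for one parity of $h$, whenever the codimension $n-m$ is even. This includes the complex $\HGC_{-1,1}$ of \cite{DGC3} and the complex $\HGC_{1,3}$ of classical knots.

\begin{thm}\label{thm:main}
Let $n-m$ be even and $g\geq2$. There are constants $A_g,B_g>0$ with the following properties.
\begin{itemize}
\item For all $h\geq1$ we have $b^c_{g,h}\leq B_gh^{g-1}$, and $b^c_{g,h}=0$ if $c\geq g$.
\item If $0\leq c\leq g-1$, $h\geq g^5$ and $h\equiv c+(n+1)g \pmod 2$, then
\[
b^c_{g,h}\geq A_gh^{g-1}.
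\]
\end{itemize}
\end{thm}

The first claim is standard and is included to show that the second is sharp. To our knowledge, even non-vanishing was not known for general $g$ and $2\leq c\leq g-3$. The parity condition cannot be dropped: for odd $n$, $c=0$ and odd $h$ the cohomology vanishes when $g\leq4$, see \cite{MO,Kup}.

Since the theorem specifies the degree, it gives lower bounds for individual homotopy groups.

\begin{cor}\label{cor:emb}
Let $n-m\geq4$ be even. Then for every $N$ the rank of $\pi_k\Emb(D^m,D^n)$ exceeds $k^N$ for all sufficiently large $k$.
\end{cor}

It also applies to every degree of $\M_{g,h}$ between the middle dimension $3g-3+h$ and the virtual cohomological dimension $4g-4+h$.

\begin{cor}\label{cor:Mgn}
Let $g\geq2$, $0\leq c\leq g-1$, $h\geq g^5$ and $h\equiv c+g\pmod 2$. Then the top weight part of $H^{3g-3+h+c}(\M_{g,h};\Q)$ contains the sign representation of $S_h$ with multiplicity between $A_gh^{g-1}$ and $B_gh^{g-1}$.
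\end{cor}

The proof does not work with hairs directly. Following \cite{TW}, we read them as polynomial functions on the first homology of a hairless graph. We then pass to graphs with a chosen basis of first homology, where it is enough to find one finite cocycle and one finite cycle in each degree that pair non-trivially.

In the lowest degree we write down a cocycle by \emph{inserting a double edge} repeatedly. This operation is a version of the bracket with a one-loop class. We detect the cocycle on plane graphs, which form the moduli space $\M_{0,g+1}$ up to a contractible factor. The use of plane graphs comes from the $\mathfrak{gl}_N$ weight system. The main new observation is that the cohomology of $\M_{0,g+1}$ is generated by classes that extend to all marked graphs. By Poincar\'e duality, our cocycle then stays non-zero after $g-2$ successive cup products, and these take it through every degree.

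The method has limits. We obtain nothing for odd codimension, for the other parity of $h$, or for the hairless complexes $\GC_n$, and we do not compute the leading constants.

\subsection*{Structure of the paper}
Section \ref{s:back} fixes notation and recalls known results. Section \ref{s:double} introduces the insertion of a double edge, and Section \ref{s:plane} shows that the resulting cocycle is non-trivial. Section \ref{s:cup} produces classes in all other degrees. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{s:proof}. Appendix \ref{app} contains two standard arguments.

\section{Background and definitions}\label{s:back}

All graph complexes below are defined over $\Q$, so we may and do work over $\R$. We write $H_{(c)}$ for cohomology in codegree $c$, and $H^*_{cpt}$ for cohomology with compact supports.

\subsection{Hairy graph complex}
A hairy graph is a connected graph with $v\geq1$ vertices, $e$ edges and $h\geq1$ hairs, all vertices being at least trivalent. Vertices have degree $n$, edges have degree $1-n$ and hairs have degree $m+1-n$, with the signs of \cite[Section 2.4]{DGC3}. In particular, hairs are odd when $n-m$ is even. The differential $\delta$ splits a vertex into two at least trivalent vertices in all possible ways.

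We allow tadpoles. Forbidding them, as in \cite{DGC3}, does not change the cohomology in loop order $g\geq2$, by the usual argument of \cite[Proposition 3.4]{grt}.

We have $g=e-v+1$ and $c=2e+h-3v$, so that
\begin{equation}\label{eq:ve}
v=2g-2+h-c,\qquad e=3g-3+h-c.
\end{equation}

\subsection{Core graphs with coefficients}
A \emph{core graph} is a connected hairless graph of loop order $g\geq2$ whose vertices are at least trivalent. Tadpoles and multiple edges are allowed. Its codegree is $3g-3-e$. It is oriented by an ordering of its edges, up to even permutations.

A \emph{splitting} of $\Gamma$ is given by a vertex and an unordered partition of its half-edges into two sets of size at least two. The two sets go to two vertices joined by a new edge, which is put first in the ordering.

Suppose that to each core graph we assign a complex $V(\Gamma)$, contravariantly for isomorphisms and edge contractions. Summing over splittings then makes
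\[
\GC^g(V)=\bigoplus_\Gamma\big(\det(\R^{E(\Gamma)})\otimes V(\Gamma)\big)_{\Aut\Gamma}
\]
a complex. We need the coefficients
\[
V_h(\Gamma)=\Sym^hH^1(\Gamma)\otimes\big(\det H^1(\Gamma)\big)^{\otimes n}.
\]

\begin{prop}[Turchin and Willwacher \cite{TW}]\label{prop:TW}
For $n-m$ even, $g\geq2$ and $h\geq1$,
\[
H_{(c)}\big(\HGC^{g,h}_{m,n}\big)\cong H_{(c)}\big(\GC^g(V_h)\big)\oplus H_{(c-1)}\big(\GC^g(V_{h-1})\big).
\]
\end{prop}

We recall the proof in Appendix \ref{app}.

\subsection{Marked graphs}
Let $\Lambda_g$ be the free abelian group on $b_0,\dots,b_{g-1}$, and let $u_0,\dots,u_{g-1}$ be the dual basis. A \emph{marked graph} is a core graph $\Gamma$ with an isomorphism $H_1(\Gamma;\Z)\to\Lambda_g$. A non-trivial automorphism of a core graph acts non-trivially on $H_1$, so marked graphs have no automorphisms. The \emph{flow} of a directed edge is the linear form on $\Lambda_g$ giving the coefficient of that edge in a cycle.

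Let $\mT_g$ be the space of \emph{finite} linear combinations of oriented marked graphs. The marked graphs form an orthonormal basis for a pairing $\langle\,,\rangle$. Let $\delta$ be the sum of all splittings. Its adjoint $\partial$ is the signed sum of the contractions of non-tadpole edges. The group $G=\GL(\Lambda_g)$ acts on $\mT_g$ by changing the marking. It commutes with $\delta$ and $\partial$, and every marked graph has a finite stabilizer.

Identify $V_h$ with the space of forms of degree $h$ on $\Lambda_g\otimes\R$, with the action $\gamma F=\det(\gamma)^nF\circ\gamma^{-1}$. Then
\begin{equation}\label{eq:coinv}
\GC^g(V_h)=(\mT_g\otimes V_h)_G.
\end{equation}

Let $X_g$ be the space of marked graphs with positive edge lengths. It has one open cell $\R_{>0}^{E(\Gamma)}$ for each marked graph, and one passes to a face by shrinking a forest. It is the quotient of Outer space \cite{CV}, taken with bridges and without normalizing the total length, by the free action of
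\[
\IO_g=\ker\big(\Out(F_g)\to\GL_g(\Z)\big).
\]
In particular there is a homomorphism $\pi_1X_g\to\IO_g$.

A set of marked graphs closed under splitting defines an open subset $U\subset X_g$. The span of this set in $(\mT_g,\delta)$, graded by the number of edges, is the cellular complex computing $H^*_{cpt}(U)$.

\subsection{Plane graphs}\label{ss:plane}
A \emph{plane graph} is a core graph of loop order $g$ embedded in the oriented sphere, up to isotopy, with faces labelled $0,\dots,g$. It has no automorphisms. We mark it by sending the boundary of face $i$ to $b_i$ for $i<g$. The boundary of face $g$ then goes to $-\sum_ib_i$.

Put $u_g=0$, and call the $g(g+1)$ forms $u_i-u_j$ with $0\leq i,j\leq g$, $i\neq j$, \emph{roots}. The flow of an edge of a plane graph is $u_i-u_j$, where $i$ and $j$ are the faces on its two sides. So it is a root or zero.

Let $(\mP_g,\partial)$ be the finite dimensional complex spanned by oriented plane graphs, and let $Y_g$ be the space of plane graphs with positive edge lengths. The dual of $\mP_g$ computes $H_{cpt}^*(Y_g)$. Forgetting the embedding gives a chain map $f_*\colon\mP_g\to\mT_g$ and a map $f\colon Y_g\to X_g$. The latter is proper, since it maps each of the finitely many closed cells homeomorphically onto a closed cell. The map $f^*$ on $H^*_{cpt}$ is dual to $f_*$.

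We use two classical results.
\begin{itemize}
\item (Strebel, Harer, Mumford, Thurston; see \cite{Har}.) There is a homeomorphism $Y_g\cong\M_{0,g+1}\times\R_{>0}^{g+1}$. Under it, reflection of the sphere becomes complex conjugation. Thus $Y_g$ is an orientable manifold of dimension $3g-3$, and $\pi_1Y_g$ is the pure braid group on $g$ strands modulo its centre.
\item (Arnold \cite{Arn}.) The ring $H^*(\M_{0,g+1})$ is generated in degree one, and complex conjugation acts on $H^1$ by $-1$.
\end{itemize}

\section{Inserting a double edge}\label{s:double}

Call a core graph \emph{2-connected} if no point of its underlying topological space separates it. Such a graph has no bridge, no cut vertex and no tadpole.

\begin{lemma}\label{lem:2conn}
Every splitting of a 2-connected graph is 2-connected.
\end{lemma}
\begin{proof}
Let a point $p$ separate $\Gamma'$, and let $\epsilon$ be a non-tadpole edge. We show that the image of $p$ separates $\Gamma'/\epsilon$. This is clear if $p$ is not on the closed edge $\epsilon$. If it is, every component of $\Gamma'\setminus p$ contains points outside that edge, because all vertices are at least trivalent. These components remain separated after the contraction.
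\end{proof}

Let $\Gamma$ be a 2-connected marked graph of loop order $j$. For a vertex $x$, let $\Gamma\vee_xt$ be obtained by attaching a directed tadpole $t$ at $x$. We put $t$ last in the ordering and mark it by the new generator $b_j\in\Lambda_{j+1}$. Set
\[
W(\Gamma)=\sum_x\Gamma\vee_xt.
\]

Define $B(\Gamma)\in\mT_{j+1}$ to be the sum of those terms of $\delta W(\Gamma)$ in which the two ends of $t$ are separated. Explicitly, we choose a vertex $x$ and an ordered partition of its half-edges into two non-empty sets. We replace $x$ by two vertices carrying these sets, and join them by a double edge. One of its edges is $t$, directed from the first vertex to the second, and the other is the new edge. The cycles of $\Gamma$ pass through the new edge and avoid $t$.

All terms of $B(\Gamma)$ are 2-connected. Indeed, removing an old vertex leaves a connected graph, since this holds in $\Gamma$. After removing one of the two new vertices, the other is still attached to the connected space $\Gamma\setminus x$. There are no bridges or tadpoles.

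\begin{prop}\label{prop:B}
If $y\in\mT_j$ is a combination of 2-connected graphs and $\delta y=0$, then $\delta B(y)=0$.
\end{prop}
\begin{proof}
We sort the terms of $\delta W(\Gamma)$ that are not in $B(\Gamma)$. In each of them $t$ is still a tadpole.

The splittings at vertices other than $x$, together with the splittings at $x$ in which $t$ is accompanied by at least two half-edges of $\Gamma$, sum to $W(\delta\Gamma)$.

If $t$ is accompanied by exactly one half-edge, then it ends up attached to the midpoint of an edge of $\Gamma$. This marked graph arises once from each end of the edge. The two terms differ by interchanging the two halves of the edge in the ordering, so they cancel.

If $t$ is split off alone, then the new edge is a bridge. Call the sum of these terms $L(\Gamma)$. We have shown that
\[
\delta W=W\delta+L+B.
\]
Apply this to $y$ and use $\delta^2=0$ to get $\delta L(y)+\delta B(y)=0$. Every graph in $\delta L(y)$ has a bridge, while every graph in $\delta B(y)$ is 2-connected by Lemma \ref{lem:2conn}. So both terms vanish.
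\end{proof}

Let $y_2$ be the plane theta graph, marked as in Section \ref{ss:plane}. It is trivalent, hence a cocycle. Define
\begin{equation}
y_g=B^{g-2}(y_2)\in\mT_g.
\end{equation}
This is a cocycle made of 2-connected graphs with $2g-1$ edges, that is, of codegree $g-2$.

\begin{lemma}\label{lem:flows}
Every graph in $y_g$, and every iterated splitting of such a graph, has for each $i<g$ an edge with flow $\pm u_i$.
\end{lemma}
\begin{proof}
The edges of $y_2$ have flows $\pm u_0$, $\pm u_1$ and $\pm(u_0-u_1)$. Splitting and $B$ preserve the flows of the old edges, and the edge $t$ created by $B\colon\mT_j\to\mT_{j+1}$ has flow $u_j$.
\end{proof}

\section{A cycle of plane graphs}\label{s:plane}

In this section we show that $f^*[y_g]\neq0$. Let $\mN_g\subset\mP_g$ be spanned by the plane graphs that are not 2-connected. It is a subcomplex by Lemma \ref{lem:2conn}.

\begin{lemma}\label{lem:N}
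The complex $\mN_g$ is acyclic.
\end{lemma}
\begin{proof}
Filter by the number of edges that are not bridges. The first differential contracts bridges only. It therefore preserves the plane graph $\Gamma_0$ obtained by contracting all bridges. This graph is bridgeless and has a cut vertex.

At a vertex $x$ of $\Gamma_0$, group the half-edges into blocks according to the components of $\Gamma_0\setminus x$. Each block has at least two elements, since there are no bridges. By planarity, the blocks form a non-crossing partition of the cyclically ordered set of half-edges.

A bridge that contracts to $x$ is a division of this set into two non-empty intervals, each a union of blocks. A tree of bridges that contracts to $x$ is a set of pairwise non-crossing divisions. These sets form a simplicial complex $K_x$. The summand belonging to $\Gamma_0$ is, up to a shift, the tensor product of the augmented chain complexes of all $K_x$.

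If $x$ is a cut vertex, there are at least two blocks, and one of them is an interval. The division that cuts off this block crosses no other division. So $K_x$ is a cone, and the tensor product is acyclic.
\end{proof}

Let $\tau$ be a planar trivalent tree with leaves $0,\dots,g$ in this cyclic order. Draw it on the sphere and join the ends of all leaves into one new vertex. Give the label $i$ to the face between the leaves $i$ and $i+1$, counted modulo $g+1$. We obtain a plane graph $\Gamma_\tau$ with $2g-1$ edges.

\begin{lemma}\label{lem:comb}
We have $\langle y_g,f_*\Gamma_\tau\rangle=\pm1$ for exactly one tree $\tau$, and $\langle y_g,f_*\Gamma_\tau\rangle=0$ for all others.
\end{lemma}
\begin{proof}
For $g=2$ there is one tree, and it gives the theta graph. We pass from $j\geq2$ to $j+1$.

A marked graph $\Gamma$ of loop order $j+1$ occurs in $B(\Gamma')$ once, with a sign, for each ordered pair $(t,\epsilon)$ of parallel edges such that:
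\begin{itemize}
\item the cycle formed by $t$ and $\epsilon$ has class $\pm b_j$;
\item $H_1(\Gamma\setminus t)=\Lambda_j$;
\item deleting $t$ and contracting $\epsilon$ gives $\Gamma'$.
\end{itemize}

Let $\Gamma=\Gamma_\tau$, where $\tau$ has leaves $0,\dots,j+1$. Parallel edges of $\Gamma_\tau$ are consecutive leaves at a common vertex of $\tau$, and they bound a face. The first condition forces them to be the leaves $j$ and $j+1$. Leaf $j$ lies on the cycle $b_{j-1}$, while leaf $j+1$ lies on none of $b_0,\dots,b_{j-1}$. So the second condition holds exactly when $t$ is leaf $j+1$.

In that case $\Gamma'=\Gamma_{\tau'}$ with its standard marking, where $\tau'$ is obtained from $\tau$ by removing these two leaves. Every $\tau'$ arises from exactly one $\tau$, and the claim follows by induction.
\end{proof}

\begin{prop}\label{prop:bottom}
The class $f^*[y_g]\in H^{2g-1}_{cpt}(Y_g)$ is non-zero.
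\end{prop}
\begin{proof}
The trees $\tau$ are the maximal simplices of the complex of non-crossing diagonals of a $(g+1)$-gon, which is a sphere. Its fundamental cycle gives signs such that in the boundary of
\[
Z=\sum_\tau\pm\Gamma_\tau
\]
all contractions of inner edges of the trees cancel.

Contracting a leaf merges a vertex of $\tau$ with the new vertex. The merged vertex separates the other two branches of $\tau$ from each other. Hence $\partial Z\in\mN_g$. By Lemma \ref{lem:N} there is $Z'\in\mN_g$ with $\partial Z'=\partial Z$.

Thus $Z-Z'$ is a cycle. Since $y_g$ consists of 2-connected graphs, Lemma \ref{lem:comb} gives
\[
\langle y_g,f_*(Z-Z')\rangle=\langle y_g,f_*Z\rangle=\pm1.\qedhere
\]
\end{proof}

\section{From the lowest degree to all degrees}\label{s:cup}

\begin{lemma}\label{lem:johnson}
The map $f^*\colon H^*(X_g)\to H^*(Y_g)$ is surjective.
\end{lemma}
\begin{proof}
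By Arnold's theorem it suffices to treat $H^1$. So we show that $H_1(Y_g)\to H_1(X_g)$ is injective.

Recall the Johnson homomorphism, see \cite{Kaw}. If an automorphism $\phi$ of $F_g$ acts trivially on the abelianization $\Lambda_g$, then $x\mapsto\phi(x)x^{-1}$ induces a linear map $J(\phi)\colon\Lambda_g\to\wedge^2\Lambda_g$, and $J(\phi)$ is additive in $\phi$. Inner automorphisms give the maps $x\mapsto w\wedge x$. We obtain a homomorphism
\[
J\colon\pi_1X_g\to\IO_g\to\mathrm{Hom}(\Lambda_g,\wedge^2\Lambda_g)\big/\{x\mapsto w\wedge x\}.
\]

The space $H_1(Y_g)$ is spanned by the standard pure braids $A_{ij}=A_{ji}$, for distinct $i,j<g$. The only relation is that their sum, the full twist, is zero. These braids act on the fundamental group of a plane graph by the Artin action. So, up to a common sign, $J(A_{ij})$ sends $b_i$ to $b_j\wedge b_i$, sends $b_j$ to $b_i\wedge b_j$, and kills the other generators.

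Suppose that $J$ kills $\sum_{i<j}a_{ij}A_{ij}$, and put $a_{ji}=a_{ij}$. Then there is $w=\sum_jw_jb_j$ with
\[
\sum_{j\neq i}a_{ij}\,b_j\wedge b_i=w\wedge b_i\qquad\text{for all }i.
\]
This means that $a_{ij}=w_j$ whenever $i\neq j$. By symmetry all $a_{ij}$ are equal, so the element is zero in $H_1(Y_g)$.
\end{proof}

\begin{prop}\label{prop:pair}
For every $0\leq c\leq g-2$ there are $y,z\in\mT_g$ of codegree $c$ such that:
\begin{enumerate}
\item $\delta y=0$, $\partial z=0$ and $\langle y,z\rangle\neq0$;
\item the element $-1\in G$ acts on $z$ by the sign $(-1)^{c+g}$;
\item every graph in $y$ has edges with flows $\pm u_0,\dots,\pm u_{g-1}$, and $z\in f_*\mP_g$.
\end{enumerate}
\end{prop}
\begin{proof}
The manifold $Y_g$ has dimension $(2g-1)+(g-2)$. By Proposition \ref{prop:bottom} and Poincar\'e duality, there is $\eta\in H^{g-2}(Y_g)$ with $f^*[y_g]\cup\eta\neq0$. By Arnold's theorem and Lemma \ref{lem:johnson}, $\eta$ is a sum of products of classes pulled back from $H^1(X_g)$. Hence there are $\omega_1,\dots,\omega_{g-2}\in H^1(X_g)$ with
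\[
f^*\big([y_g]\cup\omega_1\cup\dots\cup\omega_{g-2}\big)\neq0.
\]
Every partial product then has non-zero pullback as well. In particular this holds for
\[
[y_g]\cup\omega_1\cup\dots\cup\omega_{g-2-c}\in H_{cpt}^{3g-3-c}(X_g).
\]

Let $U\subset X_g$ be the open set given by the graphs in $y_g$ and their iterated splittings. The class $[y_g]$ comes from $H^*_{cpt}(U)$, and $H^*_{cpt}(U)\to H^*_{cpt}(X_g)$ is a map of $H^*(X_g)$-modules. So the partial product is represented by a cocycle $y\in\mT_g$ supported in $U$. Since $f^*[y]\neq0$, there is a cycle $Z\in\mP_g$ with $\langle y,f_*Z\rangle\neq0$.

Let $\iota$ be the reflection of plane graphs. It reverses the boundary of every face, so $f_*\iota=(-1)\cdot f_*$, where $-1\in G$ acts on markings. It acts on $H^c(Y_g)$ by $(-1)^c$ and on the orientation of $Y_g$ by $(-1)^{g-2}$. By Poincar\'e duality it acts on $H_{cpt}^{3g-3-c}(Y_g)$, and hence on the homology class of $Z$, by $(-1)^{c+g}$. We put
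\[
z=\tfrac12f_*\big(Z+(-1)^{c+g}\iota Z\big).
\]
Then (1) and (2) hold, and (3) follows from Lemma \ref{lem:flows}.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\subsection{Putting the hairs back}
Fix $0\leq c\leq g-2$, and let $y,z$ be as in Proposition \ref{prop:pair}. Consider the map
\[
\Phi\colon\mT_g\otimes V_h\to V_h,\qquad\Phi(x\otimes F)=\sum_{\gamma\in G}\langle\gamma x,z\rangle\,\gamma F.
\]
The sum is finite, because $x$ and $z$ are finite and stabilizers are finite. The map factors through the coinvariants \eqref{eq:coinv}, and it kills coboundaries because $\partial z=0$. On the other hand, $y\otimes F$ is a cocycle for every $F\in V_h$. Therefore
\begin{equation}\label{eq:rank}
\dim H_{(c)}\big(\GC^g(V_h)\big)\geq\operatorname{rank}(P),\qquad\text{where }P(F)=\Phi(y\otimes F).
\end{equation}

The element $-1\in G$ acts on $V_h$ by $(-1)^{h+ng}$. Assume that
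\begin{equation}\label{eq:parity}
h\equiv c+(n+1)g\pmod2.
\end{equation}
Then the terms of $\gamma$ and $-\gamma$ in $P$ are equal, by Proposition \ref{prop:pair}(2). Collecting them, we get
\begin{equation}\label{eq:P}
P(F)=a_0F+\sum_{j=1}^ra_j\,F\circ\gamma_j.
\end{equation}
Here $a_0=2\langle y,z\rangle\neq0$, the $\gamma_j\in G$ are different from $\pm1$ and hence not scalar, and none of these data depends on $h$.

Moreover, every $u_i\circ\gamma_j$ with $i<g$ is a root. Indeed, if $\langle\gamma y,z\rangle\neq0$, then some graph in $\gamma y$ is a plane graph with its standard marking. By Proposition \ref{prop:pair}(3), the non-zero forms $\pm u_i\circ\gamma^{-1}$ are flows of its edges.

\begin{lemma}\label{lem:rank}
If $s\geq1$ and $h\geq(r+g-1)s$, then the operator \eqref{eq:P} has rank at least $s^{g-1}$.
\end{lemma}
\begin{proof}
Choose a point $p\in\Lambda_g\otimes\R$ that is not proportional to any $\gamma_j^{-1}p$. Choose linear coordinates $w_1,\dots,w_g$ in which $p=(0,\dots,0,1)$ and $w_1(\gamma_j^{-1}p)\neq0$ for all $j$. Let $S\subset\R$ be a set of $s$ numbers close to $0$, and let $T=S^{g-1}\times\{1\}$. The form
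\[
Q=\prod_{j=1}^r\prod_{a\in S}(w_1-aw_g)\circ\gamma_j^{-1}
\]
has degree $rs$ and vanishes on every $\gamma_jT$. If $S$ is close enough to $0$, it vanishes nowhere on $T$.

By Lagrange interpolation, the forms $R$ of degree $h-rs\geq(g-1)(s-1)$ take arbitrary values on $T$. On $T$ we have $P(QR)=a_0QR$. So the image of $P$ restricts onto the space of all functions on $T$.
\end{proof}

\begin{lemma}\label{lem:eff}
If $h\geq g^5-1$, then the operator \eqref{eq:P} is non-zero.
\end{lemma}
\begin{proof}
Consider the triples $(i,\rho,\rho')$, where $1\leq i\leq g-1$ and $\rho,\rho'$ are roots with $\rho'u_i\neq\rho u_0$ as polynomials. We take the pair $(\rho,\rho')$ up to a common sign. The number $d$ of triples satisfies
\[
d\leq\tfrac12(g-1)g^2(g+1)^2<g^5.
\]
Choose a point $p$ at which $u_0$ and all these polynomials $\rho'u_i-\rho u_0$ are non-zero. Put
\[
F=u_0^{h-d}\prod_{(i,\rho,\rho')}\big(\rho'(p)\,u_i-\rho(p)\,u_0\big).
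\]
Then $F(p)\neq0$.

Since $\gamma_j$ is not scalar, there is an $i$ such that $(i,u_i\circ\gamma_j,u_0\circ\gamma_j)$ is one of our triples. The corresponding factor of $F$ vanishes at $\gamma_jp$. Hence $P(F)(p)=a_0F(p)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are finitely many core graphs of loop order $g$, and $\dim V_h=\binom{h+g-1}{g-1}$. So Proposition \ref{prop:TW} gives the upper bound. The vanishing for $c\geq g$ is Proposition \ref{prop:van}.

Let $0\leq c\leq g-2$ and assume \eqref{eq:parity}. By \eqref{eq:rank} and Lemma \ref{lem:rank}, the dimension of $H_{(c)}(\GC^g(V_h))$ is at least a positive constant times $h^{g-1}$ for large $h$. By Lemma \ref{lem:eff} it is non-zero for all $h\geq g^5-1$. After decreasing the constant, the bound holds for all these $h$.

For $c\leq g-2$, the lower bound of the theorem now follows from the first summand in Proposition \ref{prop:TW}. For $c=g-1$ we use the second summand. Condition \eqref{eq:parity} is unchanged when $(c,h)$ is replaced by $(c-1,h-1)$. Only finitely many $c$ and the two parities of $n$ occur, so the constants can be chosen to depend on $g$ alone.
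\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:emb}]
By \cite{AT,FTW}, for $n-m\geq3$ and $k\geq1$ the group $\pi_k\Emb(D^m,D^n)\otimes\Q$ is the hairy graph homology in degree $k=(n-1)(e+h)-nv-mh$. By \eqref{eq:ve}, this degree is
\[
k=(n-3)(g-1)+qh+c,\qquad q=n-m-2.
\]
Here $q\geq2$ is even. Fix $g\geq2q$. For a given large $k$, exactly two values $0\leq c<2q$ solve this equation with an integer $h$. They have the same parity, and the corresponding values of $h$ differ by one. So one of the two solutions satisfies \eqref{eq:parity}.

By Theorem \ref{thm:main}, the rank is at least a positive constant times $k^{g-1}$ for all large $k$. It remains to take $g>N+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Mgn}]
Chan, Galatius and Payne \cite{CGP} identify the top weight part of $H^{6g-6+2h-e}(\M_{g,h};\Q)$, equivariantly, with the homology in $e$ edges of the following complex. It is spanned by connected, at least trivalent graphs with $g$ loops and $h$ labelled hairs on distinct vertices, oriented by an ordering of the edges. The sign-isotypic part of this complex is dual to $\HGC^{g,h}_{m,n}$ with $m$ and $n$ even. Now use \eqref{eq:ve} and Theorem \ref{thm:main}.
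\end{proof}

\appendix

\section{Standard techniques}\label{app}

\subsection{Hairs as coefficients}

\begin{proof}[Proof of Proposition \ref{prop:TW}]
Hairs are odd, so a non-zero hairy graph has at most one hair on each vertex. It is therefore obtained from a core graph $\Gamma$ by putting a hair on some vertices, and by subdividing each edge $\epsilon$ with some number $k_\epsilon\geq0$ of hairy vertices.

Record a hair on a core vertex $x$ by an odd variable $\theta_x$, and the hairs on a directed edge $\epsilon$ by the power $\xi_\epsilon^{k_\epsilon}$ of an even variable. Reversing $\epsilon$ multiplies this decoration by $(-1)^{k_\epsilon}$, for both parities of $n$. So the $\theta_x$ and $\xi_\epsilon$ span the cellular cochain complex $C(\Gamma)$ of $\Gamma$. For odd $n$, the orientation of the core differs from an ordering of its edges by the factor $\det H^1(\Gamma)$, see \cite{CoV}.

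The differential has two kinds of terms. It may split off a hair together with one half-edge, which replaces $\theta_x$ by its coboundary. Or it may split the core graph, which pulls the decoration back along the contraction. Thus
\[
\HGC^{g,h}_{m,n}\cong\GC^g\big(\Sym^hC\otimes(\det H^1)^{\otimes n}\big).
\]

Define $C(\Gamma)\to\R\theta\oplus H^1(\Gamma)$, with $\theta$ odd and zero differential on the target, by
\[
\theta_x\mapsto\frac{\val(x)-2}{2g-2}\,\theta,\qquad\xi_\epsilon\mapsto[\xi_\epsilon].
\]
The valence here is that of the core graph. This map is a quasi-isomorphism, because $\sum_x(\val(x)-2)=2g-2$. It is natural, because $\val-2$ is additive under splitting.

Filtering by the number of core edges, we may therefore replace $\Sym^hC$ by $\Sym^hH^1\oplus\theta\Sym^{h-1}H^1$. The factor $\theta$ adds one to the codegree.
\end{proof}

\subsection{The range of degrees}
Let $C(g,S)$ be the complex of hairy graphs with $g$ loops whose hairs are labelled by a non-empty set $S$, with the differential that contracts edges. The dual of $\HGC^{g,h}_{m,n}$ is a direct summand of $C(g,S)$ for $|S|=h$. For $g=0$ the homology is concentrated in codegree $0$, by Koszul duality of the commutative and Lie operads.

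\begin{prop}\label{prop:van}
For $g\geq1$, the homology of $C(g,S)$ vanishes in codegrees $c\geq g$.
\end{prop}
\begin{proof}
For any finite set $S'$, let $K(g,S')$ be defined like $C(g,S')$, but with a special vertex $*$ of arbitrary valence $\geq1$. Edges at $*$ are also contracted. For $g\geq1$ this complex is acyclic: contracting the edge at $*$ is a bijection from the graphs with $\val(*)=1$ to those with $\val(*)\geq2$.

Filter $K(g,S')$ by the number of components of $\Gamma\setminus*$, where tadpoles and hairs at $*$ count as components. Contractions do not decrease this number. Let $I(g,S')$ be the graded piece with one component. The other graded pieces are sums of direct summands of tensor products
\[
I(g_1,S_1)\otimes\dots\otimes I(g_l,S_l),\qquad l\geq2,
\]
where $\sum g_i=g$, $\bigsqcup S_i=S'$, and $g_i+|S_i|\geq1$ for all $i$. If $g\geq1$, then some factor has $g_i\geq1$ and $g_i+|S_i|<g+|S'|$. By induction on $g+|S'|$, it follows that $I(g,S')$ is acyclic for all $g\geq1$.

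Now let $S'$ be $S$ with one element removed, and filter $I(g,S')$ by $j=\val(*)$. We regard the edges at $*$ as hairs. The piece $j=1$ is $C(g,S)$. A piece with $j\geq2$ is a direct summand of $C(g-j+1,S'\sqcup\{1,\dots,j\})$. The only exception is the graph consisting of one tadpole at $*$. It occurs for $g=|S|=1$, where $C(g,S)$ lies in codegree $0$ and there is nothing to prove.

By acyclicity, a non-zero class of $C(g,S)$ in codegree $c$ forces a non-zero class in some piece with $j\geq2$, having one ordinary vertex fewer. By \eqref{eq:ve}, its codegree $c'$ satisfies $c=c'+j-2$. If $g-j+1=0$, then $c'=0$ and $c=g-1$. Otherwise $c'\leq g-j$ by induction on $g$, and $c\leq g-2$.
\end{proof}

\end{document}
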